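\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\normalfont(\alph*),leftmargin=*}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
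\numberwithin{equation}{section}

\begin{document}

\title[Factorial affine surfaces with $\kappa=0$ via open tori]{An elementary classification of smooth factorial affine surfaces of Kodaira dimension zero with trivial units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pe{\l}ka and Ra\'zny describing smooth affine surfaces of Kodaira dimension zero with factorial coordinate ring and trivial units. A Riemann--Roch computation shows that such a surface contains an open torus, and unique factorization then yields its equations. The proof uses neither the logarithmic minimal model program nor the abundance and addition theorems of Kawamata. We also determine which surfaces on the list are isomorphic. This corrects the original statement, which overlooks one series of isomorphisms.
\end{abstract}

\maketitle

All varieties are defined over $\C$.

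\section{Introduction}

Call a smooth affine surface $S$ \emph{factorial} if $\C[S]$ is a UFD. Among factorial surfaces with $\C[S]^{*}=\C^{*}$, the plane is the only one whose logarithmic Kodaira dimension $\kappa(S)$ is negative \cite[III.2.2.1]{Miy}. We consider the next case, namely the class $\cS_0$ of those with $\kappa(S)=0$.

This class was studied by Gurjar and Miyanishi \cite[Theorem 2]{GM}, whose list had two entries. Freudenburg, Kojima and Nagamine \cite{FKN} showed that these two are isomorphic and found infinitely many others. The full list was obtained by Pe{\l}ka and Ra\'zny \cite[Theorem 1.1]{PR}. Our purpose is to derive it from the classical theory of rational surfaces, and to say exactly which repetitions it contains.

For a monic $p\in\C[t]$ put $\hat p(t)=t^{\deg p}p(t^{-1})$. The map $p\mapsto \hat p$ is a bijection from monic polynomials of degree $n$ to polynomials of degree at most $n$ with constant term $1$. Hence there is a unique monic $p^{\vee}$ such that
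\[
\deg p^{\vee}=\deg p\quad\text{and}\quad \hat{p}\cdot\hat{p^{\vee}}\equiv 1-t \pmod{t^{\deg p+1}}.
\]
Clearly $p^{\vee\vee}=p$.

\begin{thm}\label{THM}
For monic polynomials $p_1,p_2\in\C[t]$ put
\[
S_{p_1,p_2}=\Spec\C[x_1,x_2]\big[(x_2x_1^{-\deg p_1}-p_1(x_1^{-1}))x_1^{-1},\ (x_1x_2^{-\deg p_2}-p_2(x_2^{-1}))x_2^{-1}\big].
\]
\begin{enumerate}
\item\label{item:list} A surface belongs to $\cS_0$ if and only if it is isomorphic to some $S_{p_1,p_2}$.
\item\label{item:iso} We have $S_{p_1,p_2}\cong S_{p_1',p_2'}$ if and only if either $\{p_1,p_2\}=\{p_1',p_2'\}$, or $\{p_1,p_2\}=\{p,1\}$ and $\{p_1',p_2'\}=\{p^{\vee},1\}$ for some monic $p$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:correction}
Part \ref{item:list} is the first assertion of \cite[Theorem 1.1]{PR}. The second assertion there, also quoted in \cite{Haj}, is part \ref{item:iso} without its last alternative. In that form it is true when $p_1,p_2\neq 1$, but \emph{false} in general: for instance $t^{\vee}=t-1$, so $S_{t,1}\cong S_{t-1,1}$. The missing isomorphism is $(x_1,x_2)\mapsto (x_1,(1-x_1)/x_2)$, see Lemma \ref{lem:mutation}. Contrary to what is claimed for all isomorphisms in the proof of \cite[Corollary 2.6(b)]{PR}, it does not come from an automorphism of $\P^1\times\P^1$.
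\end{rem}

\begin{constr}\label{constr}
We will handle $S_{p_1,p_2}$ through its equations, cf.\ \cite[(5.1)]{PR}. For $j\in\{1,2\}$ put $d_j=\deg p_j+1$ and define $y_j\in\C[x_1^{\pm1},x_2^{\pm1}]$ by
\begin{equation}\label{eq:S}
x_{3-j}=\hat p_j(x_j)+x_j^{d_j}y_j.
\end{equation}
These are the two functions adjoined in Theorem \ref{THM}, so the coordinate ring of $S_{p_1,p_2}$ is
\[
R_{p_1,p_2}=\C[x_1,x_2,y_1,y_2]\subseteq \C[x_1^{\pm1},x_2^{\pm1}].
\]
We put $A_j=\{x_j=0\}\subseteq S_{p_1,p_2}$. The complement of $A_1\cup A_2$ is a \emph{torus}, by which we always mean a copy of $\C^{*}\times\C^{*}$.
\end{constr}

Let us compare the two proofs. In \cite{PR}, a log smooth completion of $S\in\cS_0$ is contracted to an almost minimal model by the theory of peeling, and Kawamata's theorem on the Zariski decomposition of $K+D$ is applied to that model. To recover $S$ one has to control each contraction. This is done using Kawamata's addition theorem and an analysis of degenerate fibers of $\C^{*}$-fibrations. Four types of minimal pairs are then reduced to one by elementary transformations. The isomorphism problem is approached through the standard completions of \cite{FKZ}.

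Here we use contractions only to show that $S$ \emph{contains an open torus} (Proposition \ref{prop:torus}). Once this is known, \eqref{eq:S} is simply the expansion of one coordinate of the torus in powers of the other. We therefore need not record the contractions, nor keep the boundary normal crossing, and we can pass at once to a pair of least Picard rank. For such a pair, Riemann--Roch shows that the boundary is anticanonical or forms an extended Dynkin tree, and factoriality excludes the trees (Lemma \ref{lem:key}). Part \ref{item:iso} is read off from the zeros of the unique logarithmic $2$-form. No result of \cite{GM,FKN,PR} is assumed.

Several ingredients have predecessors. Lemma \ref{lem:model} is essentially \cite[Lemma 2.2]{GM}, cf.\ \cite[Lemma 2.1]{PR}. The use of the adjoint system $|2K+B|$ is classical, see e.g.\ \cite{KM}. Trees of the shapes met in Lemma \ref{lem:key} appear in Fujita's classification \cite[\S 8]{Fuj}, and anticanonical boundaries in \cite{Iit79,Zha}. Lemma \ref{lem:minimal} is a crude substitute for \cite[Lemmas 2.4 and 3.2]{PR}, and an easy instance of the toric models of \cite[Proposition 1.3]{GHK}. The final comparison of rings is a standard argument about affine modifications, cf.\ \cite{KZ}. The map in Remark \ref{rem:correction} is, up to signs, a cluster mutation \cite{FZ,BD}, and reducible fibers were already used to compare surfaces of $\cS_0$ in \cite[\S 4]{FKN}.

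\section{Preliminaries}

\subsection{Divisors and graphs}\label{sec:divisors}

Let $X$ be a smooth projective surface, with canonical divisor $K=K_X$. Curves are irreducible and reduced, and an \emph{$n$-curve} is a smooth rational curve of self-intersection $n$. We use Castelnuovo's criterion ($X$ is rational if $q(X)=h^0(2K)=0$) and the fact that a rational $X$ without $(-1)$-curves is $\P^2$ or a Hirzebruch surface $\F_m$, see \cite[V.1, V.10]{Bea}. If $X$ is rational then $\Pic(X)$ is a unimodular lattice.

An effective $\Q$-divisor $N$, possibly zero, is \emph{rigid} if no other effective $\Q$-divisor is $\Q$-linearly equivalent to it. Thus a divisor has Iitaka dimension zero exactly when it is $\Q$-linearly equivalent to a rigid one. If $N$ is rigid, then so is every effective $\Q$-divisor supported in $\Supp N$, since it is bounded by a multiple of $N$.

\begin{lem}[rigid divisors]\label{lem:rigid}
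Assume that $X$ is rational. Then $G^2\leq 0$ for every rigid $G$, and every rigid curve $C$ with $K\cdot C<0$ is a $(-1)$-curve.
\end{lem}
\begin{proof}
If $G$ is rigid and has integer coefficients, then $h^0(G)=1$ and $h^2(G)=h^0(K-G)=0$, so Riemann--Roch gives $G^2\leq K\cdot G$. Applied to large multiples, this proves the first claim. Applied to $C$ it gives $C^2<0$, and the second claim follows by adjunction.
\end{proof}

We will need one fact about graphs \cite[Corollary 4.3, Theorem 4.8]{Kac}. Suppose that the vertices of a finite tree $\Gamma$ carry positive numbers $\delta_C$ such that, for every vertex $C$,
\begin{equation}\label{eq:additive}
2\delta_C=\sum_{C'\text{ adjacent to }C}\delta_{C'}.
\end{equation}
Then $\Gamma$ is an extended Dynkin diagram $\tilde D_n$, $n\geq4$, or $\tilde E_n$, $n\in\{6,7,8\}$, and $\delta$ is proportional to its standard labeling. In the first case $\Gamma$ has two tips (vertices of degree one) with a common neighbor. In the second case $\delta$ attains its maximum at exactly one vertex.

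\subsection{Logarithmic forms and open tori}\label{sec:forms}

Let $S$ be a smooth surface and $(X,D)$ a \emph{log smooth completion} of $S$: so $X$ is smooth and projective, $D$ is a simple normal crossing divisor and $S=X\setminus D$. Sections of $m(K+D)$ are called \emph{logarithmic $m$-canonical forms} on $S$, and $\kappa(S)$ is the Iitaka dimension of $K+D$. These forms do not depend on the completion, and they restrict to logarithmic forms on every nonempty open $U\subseteq S$, see \cite[Chapter 11]{Iit82}. In particular, $\kappa(U)\geq\kappa(S)$.

\begin{lem}[the form $\Omega$]\label{lem:form}
Let $S$ be a smooth surface containing an open torus $T$ with coordinates $x_1,x_2$. Put $\Omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$. Then $\kappa(S)=0$ if and only if $\Omega$ is regular on $S$. In this case $\Omega$ spans the space of logarithmic canonical forms on $S$, so its divisor of zeros depends only on $S$.
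\end{lem}
\begin{proof}
Completing $T$ to $\P^1\times\P^1$, we see that its logarithmic $m$-canonical forms are the constant multiples of $\Omega^{\otimes m}$. Hence $\kappa(S)\leq 0$, and equality forces $\Omega$ to be regular on $S$. Conversely, a wedge product of logarithmic differentials has at most a simple pole along any curve in $X$. So if $\Omega$ is regular on $S$, then it is a section of $K+D$.
\end{proof}

\begin{lem}[$S_{p_1,p_2}\in\cS_0$]\label{lem:examples}
Put $R=R_{p_1,p_2}$. For $j\in\{1,2\}$ the quotient $R/x_jR$ is the polynomial ring $\C[y_j]$, so $x_j$ is prime. Moreover, $S_{p_1,p_2}\in\cS_0$, and the divisor of $\Omega$ on $S_{p_1,p_2}$ is $(d_1-1)A_1+(d_2-1)A_2$.
\end{lem}
\begin{proof}
By \eqref{eq:S}, we have $R[x_{3-j}^{-1}]=\C[x_j,y_j][x_{3-j}^{-1}]$ and $x_{3-j}\equiv 1 \pmod{x_j}$. Thus $S_{p_1,p_2}$ is covered by the two charts $\{x_{3-j}\neq0\}$, which are open in the planes with coordinates $(x_j,y_j)$. It follows that $S_{p_1,p_2}$ is smooth and $R/x_jR=\C[y_j]$.

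Inverting the primes $x_1,x_2$ turns $R$ into the UFD $\C[x_1^{\pm1},x_2^{\pm1}]$, so $R$ is a UFD by Nagata's lemma \cite[Lemma 19.20]{Eis}. A unit of $R$ has the form $cx_1^{a}x_2^{b}$, and $a=b=0$ because $x_1,x_2$ are non-associate primes. Finally, \eqref{eq:S} gives
\begin{equation}\label{eq:Omega}
\Omega=\pm\, x_j^{d_j-1}\,x_{3-j}^{-1}\;dx_j\wedge dy_j .
\end{equation}
This computes the divisor of $\Omega$ in both charts, and $\kappa(S_{p_1,p_2})=0$ by Lemma \ref{lem:form}.
\end{proof}

\subsection{Isomorphisms between the surfaces \texorpdfstring{$S_{p_1,p_2}$}{S(p1,p2)}}

In the ring $R_{p,1}$ put $z=-y_2$, so that
\begin{equation}\label{eq:exchange}
x_2z=1-x_1.
\end{equation}

\begin{lem}[mutation]\label{lem:mutation}
The involution $\mu$ of the field $\C(x_1,x_2)$ given by $\mu(x_1)=x_1$, $\mu(x_2)=z$ maps $R_{p^{\vee},1}$ onto $R_{p,1}$. The element $z$ is prime in $R_{p,1}$, and $z\equiv\hat{p^{\vee}}(x_1)\pmod{x_1^{d_1}}$.
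\end{lem}
\begin{proof}
Modulo $x_1^{d_1}R_{p,1}$ we have $\hat p(x_1)z\equiv 1-x_1\equiv\hat p(x_1)\hat{p^{\vee}}(x_1)$, and $\hat p(x_1)$ is invertible. This proves the congruence. Now $\mu$ sends the four generators of $R_{p^{\vee},1}$ to
\[
x_1,\qquad z,\qquad (z-\hat{p^{\vee}}(x_1))x_1^{-d_1},\qquad -x_2,
\]
so $\mu(R_{p^{\vee},1})\subseteq R_{p,1}$. Exchanging $p$ with $p^{\vee}$ and using $\mu^2=\mathrm{id}$, we get equality. In particular, $z=\mu(x_2)$ is prime by Lemma \ref{lem:examples}.
\end{proof}

\begin{cor}[no further isomorphisms]\label{cor:iso}
Theorem \ref{THM}\ref{item:iso} holds.
\end{cor}
\begin{proof}
The ``if'' part follows from Lemma \ref{lem:mutation} and the symmetry $x_1\leftrightarrow x_2$. For the converse, identify $R_{p_1',p_2'}$ with $R=R_{p_1,p_2}$ by an isomorphism, and write $x_j'$, $d_j'$, $A_j'$ for the objects attached to $(p_1',p_2')$. Lemmas \ref{lem:form} and \ref{lem:examples} give
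\[
(d_1-1)A_1+(d_2-1)A_2=(d_1'-1)A_1'+(d_2'-1)A_2'.
\]
After renumbering, we can assume that $d_1=d_1'\geq d_2=d_2'$, and that $A_j=A_j'$ whenever $d_j\geq2$. For such $j$ we have $x_j'=c_jx_j$ with $c_j\in R^{*}=\C^{*}$. Note that $p_j$ is determined by $d_j$ and $(x_1,x_2)$. Indeed, $\hat p_j(x_j)$ is the only polynomial in $x_j$ of degree less than $d_j$ which is congruent to $x_{3-j}$ modulo $x_j^{d_j}R$.

If $d_1=1$, all four polynomials equal $1$. If $d_2\geq2$, then $c_j=1$ for both $j$, because $x_j$ and $x_j'$ both equal $1$ on $A_{3-j}$. Hence $p_j'=p_j$.

Assume that $d_1\geq 2$ and $d_2=1$, so $p_2=p_2'=1$. By \eqref{eq:exchange} and Lemma \ref{lem:mutation}, $1-c_1x_1=x_2'z'$ is a product of two primes. If $c_1\neq1$, then \eqref{eq:exchange} shows that both $x_1$ and $x_2$ are invertible modulo $1-c_1x_1$, so $R/(1-c_1x_1)=\C[x_2^{\pm1}]$ is a domain; a contradiction. Thus $x_1'=x_1$ and $x_2'z'=x_2z$. By unique factorization, $x_2'$ is a constant multiple of $x_2$ or of $z$. All three functions equal $1$ on $A_1$, so $x_2'=x_2$ or $x_2'=z$. Accordingly, $p_1'=p_1$ or $p_1'=p_1^{\vee}$.
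\end{proof}

\subsection{Models of factorial surfaces}

Let $S$ be a factorial surface with $\kappa(S)=0$.

\begin{dfn}
A \emph{model} of $S$ is a triple $(X,B,N)$, where $X$ is a smooth projective surface, $B$ is a reduced divisor such that $X\setminus B$ is isomorphic to an affine open subset of $S$, and $N\sim_{\Q}K_X+B$ is rigid.
\end{dfn}

The singularities of $B$ can be arbitrary. Since $\kappa(S)=0$, any log smooth completion of $S$ gives a model.

\begin{lem}[properties of models]\label{lem:model}
Let $(X,B,N)$ be a model of $S$.
\begin{enumerate}
\item\label{item:gen} The components of $B$ generate $\Pic(X)$.
\item\label{item:ample} $B$ is the support of an effective ample divisor. In particular, it is connected and not rigid.
\item\label{item:rat} $h^0(2K+B)=0$, and $X$ is rational.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:gen} holds because $\Pic(X\setminus B)$ is a quotient of $\Pic(S)=0$. Part \ref{item:ample} is true for the complement of any affine open subset of a smooth projective surface \cite{Goo}. If $G\in|2K+B|$ then $G+B\sim_{\Q}2N$, so $G+B=2N$ and $B$ is rigid, contrary to \ref{item:ample}. Thus $h^0(2K)\leq h^0(2K+B)=0$. By \ref{item:gen} the group $\Pic(X)$ is finitely generated, so $q(X)=0$, and Castelnuovo's criterion applies.
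\end{proof}

\section{Proof of Theorem \ref{THM}}

In view of Lemma \ref{lem:examples} and Corollary \ref{cor:iso}, what is left is the ``only if'' part of Theorem \ref{THM}\ref{item:list}. We fix a factorial surface $S$ with $\kappa(S)=0$ and look for a torus in it. The assumption on units will enter only at the very end.

\begin{lem}[the boundary is anticanonical]\label{lem:key}
Let $(X,B,N)$ be a model of $S$ such that $\Supp N\subseteq B$ and no component of $N$ is a $(-1)$-curve. Then $N=0$.
\end{lem}
\begin{proof}
Suppose $N\neq0$. Let $\Gamma$ be the graph whose vertices are the components of $B$, with $C\cdot C'$ edges between distinct $C$ and $C'$. It is connected by Lemma \ref{lem:model}\ref{item:ample}. We have $h^0(2K+B)=0$ by Lemma \ref{lem:model}\ref{item:rat}, and $h^2(2K+B)=h^0(-K-B)=0$ because $N\neq 0$. Riemann--Roch and adjunction give
\[
0\geq\chi(2K+B)=K\cdot(K+B)+1+\tfrac12B\cdot(K+B)=K\cdot N+\sum_{C\subseteq B}p_a(C)+b_1(\Gamma).
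\]
By Lemma \ref{lem:rigid}, $K\cdot C\geq0$ for every component $C$ of $N$. So all terms on the right are nonnegative, hence zero. This means that $\Gamma$ is a tree, the components of $B$ are smooth and rational, and those of $N$ are $(-2)$-curves.

Write
\[
\Delta=B-N=\sum_{C\subseteq B}\delta_CC\sim_{\Q}-K.
\]
Then $\delta_C\leq1$, with equality exactly when $C$ is not a component of $N$. Equality does occur, since $B$ is not rigid. Adjunction gives $\Delta\cdot C=C^2+2$, so the sum of $\delta_{C'}$ over the neighbors of $C$ equals $2+(1-\delta_C)C^2$. As $\delta_C=1$ or $C^2=-2$, this number is $2\delta_C$. Thus \eqref{eq:additive} holds.

We claim that all $\delta_C$ are positive. Write $\Delta=\Delta_{+}-P$, where $\Delta_{+}$ and $P$ are effective and have no common component. Every component $C$ of $P$ lies in $\Supp N$, so $K\cdot C=0$ and $P\cdot C=\Delta_{+}\cdot C\geq0$. Hence $P$ is nef and $P\cdot K=0$. By Lemma \ref{lem:rigid}, $(aP+N)^2\leq0$ for all integers $a>0$, which forces $P\cdot N=0$. Therefore $P\cdot B=P\cdot(N-K)=0$. Being nef, $P$ is then orthogonal to each component of $B$, hence to an ample divisor, so $P=0$. Thus all $\delta_C$ are nonnegative. If one of them vanished, then by \eqref{eq:additive} all of them would. This proves the claim, so $\Gamma$ is of type $\tilde D_n$ or $\tilde E_n$, see Section \ref{sec:divisors}.

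Consider type $\tilde D_n$, and let $C_1,C_2$ be tips with a common neighbor. By \eqref{eq:additive} we have $\delta_{C_i}\leq\frac12$, so both are $(-2)$-curves. Hence $C_1-C_2$ has even intersection with every component of $B$. These components generate the unimodular lattice $\Pic(X)$, so $C_1-C_2\sim2M$ for some divisor $M$. Now $M^2=-1$ and $K\cdot M=0$, whereas $M\cdot(M-K)$ is even by Riemann--Roch; a contradiction.

Consider type $\tilde E_n$. Then only one component of $B$ lies outside $\Supp N$. Any relation in $\Pic(X)$ between the components of $B$ can be written as $G_1\sim G_2$, where $G_1,G_2$ are effective, supported in $B$, and have no common component. One of them is supported in $\Supp N$, hence rigid. So $G_1=G_2$, and both are zero. The components of $B$ thus form a basis of $\Pic(X)$, and therefore $\Delta\sim_{\Q}-K$ has integer coefficients. But $0<\delta_C\leq\frac12$ for a tip $C$; a contradiction.
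\end{proof}

\begin{lem}[minimal rational surfaces]\label{lem:minimal}
If $(X,B,0)$ is a model of $S$ with $X=\F_m$ or $X=\P^2$, then $X\setminus B$ contains an open torus.
\end{lem}
\begin{proof}
Let $X=\F_m$, and let $F$ be a fiber of its ruling. We have $B\cdot F=-K\cdot F=2$. Since the ruling has a section, Lemma \ref{lem:model}\ref{item:gen} shows that some component of $B$ has odd intersection with $F$. Hence $B$ consists of two sections $H_1,H_2$ and some number $v$ of fibers. By adjunction,
\[
0=(K+B)\cdot H_1=-2+H_1\cdot H_2+v.
\]
So we can choose two distinct fibers whose union contains $H_1\cap H_2$ and all fibers lying in $B$. Removing them from $X\setminus B$ leaves the complement of two disjoint sections in a $\P^1$-bundle over $\C^{*}$. It is a torus, because line bundles on $\C^{*}$ are trivial.

Let $X=\P^2$. Then $B$ is a cubic, reducible by Lemma \ref{lem:model}\ref{item:gen}. It is not a union of three concurrent lines: otherwise the open subset $X\setminus B$ of $S$ would be a product of $\C^1$ and a curve, which has $\kappa=-\infty$. So $B$ has a point of multiplicity two. After blowing it up, the reduced total transform of $B$ is an anticanonical divisor on $\F_1$ with the same complement, and the previous case applies.
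\end{proof}

\begin{prop}[existence of a torus]\label{prop:torus}
Every factorial surface $S$ with $\kappa(S)=0$ contains an open torus.
\end{prop}
\begin{proof}
Choose a model $(X,B,N)$ with the least Picard rank. We can assume that $\Supp N\subseteq B$. Indeed, add the components of $N$ not lying in $B$ to both $B$ and $N$. This does not change $\Supp N$, and removing a divisor from a factorial surface leaves it affine.

Suppose that a $(-1)$-curve $E\subseteq X$ is contained in $\Supp N$ or disjoint from it, and let $\pi\colon X\to X'$ be its contraction. Since $E^2<0$, Lemma \ref{lem:model}\ref{item:ample} shows that $E$ meets a component of $B$ other than $E$. Hence $X'\setminus\pi_{*}B\cong X\setminus(B\cup E)$ is an affine open subset of $S$. The divisor $\pi_{*}N\sim_{\Q}K_{X'}+\pi_{*}B$ is rigid, because its pullback is supported in $\Supp N$. So $(X',\pi_{*}B,\pi_{*}N)$ is a model of smaller Picard rank; a contradiction.

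Thus there is no such $E$, and Lemma \ref{lem:key} gives $N=0$. Now every curve is disjoint from $\Supp N$, so $X$ has no $(-1)$-curves at all. Since $X$ is rational, we conclude by Lemma \ref{lem:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Let $S\in\cS_0$, put $R=\C[S]$, and let $T\subseteq S$ be a torus given by Proposition \ref{prop:torus}. As $T$ is affine, $S\setminus T$ is a union of curves $A_1,\dots,A_r$. Let $x_j\in R$ be a prime defining $A_j$. Then $\C[T]=R[(x_1\cdots x_r)^{-1}]$. Since $R$ is a UFD with $R^{*}=\C^{*}$, the $x_j$ form a basis of $\C[T]^{*}/\C^{*}$, which is the character lattice of $T$. Hence $r=2$ and
\[
\C[x_1,x_2]\subseteq R\subseteq \C[T]=\C[x_1^{\pm1},x_2^{\pm1}].
\]
By Lemma \ref{lem:form}, the form $\Omega=\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$ is regular on $S$. So its residue along $A_j$, which is the restriction of $\pm\, dx_{3-j}/x_{3-j}$, vanishes. Thus $x_{3-j}$ is a nonzero constant on $A_j$. Rescaling $x_1$ and $x_2$, we can assume that $x_{3-j}\in 1+x_jR$ for both $j$.

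If $x_{3-j}\in\C[x_j]+x_j^{d}R$ for some $d\geq 1$, then the computation \eqref{eq:Omega} shows that $\Omega$ vanishes along $A_j$ to order at least $d-1$. So there is a largest such $d$; call it $d_j$. We can write $x_{3-j}=q_j(x_j)+x_j^{d_j}y_j$, where $y_j\in R$, $\deg q_j<d_j$ and $q_j(0)=1$. Then $q_j=\hat p_j$ for a monic $p_j$ of degree $d_j-1$. These are the equations \eqref{eq:S}, so $R$ contains the ring $R'=R_{p_1,p_2}$.

By the maximality of $d_j$, the function $y_j$ is not constant on $A_j$. Since $R'/x_jR'=\C[y_j]$ by Lemma \ref{lem:examples}, the map $R'/x_jR'\to R/x_jR$ is injective. In other words, if $f\in R$ and $x_jf\in R'$, then $f\in R'$. For every $f\in R$ we have $(x_1x_2)^nf\in\C[x_1,x_2]\subseteq R'$ when $n$ is large. Cancelling the factors $x_j$ one at a time, we get $f\in R'$. Therefore $R=R'$, that is, $S\cong S_{p_1,p_2}$.
\end{proof}

\end{document}
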